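\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\Id{\operatorname{Id}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\A{{\mathcal A}}
\def\B{{\mathfrak B}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\N{{\mathcal N}}
\def\Sol{{\mathcal S}}
\def\T{{\mathcal T}}
\def\Z{{\mathcal Z}}
\def\complex{{\mathbb C}}
\def\integer{{\mathbb Z}}
\def\real{{\mathbb R}}
\def\torus{{\mathbb T}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Optimal domains of analyticity of KAM tori]
{Optimal domains of analyticity of KAM tori in dissipative perturbations of Hamiltonian systems}
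\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A friction proportional to the velocity turns a symplectic map into a conformally symplectic one. We consider analytic families of maps with $f_{\mu,\eps}^*\Omega=\lambda(\eps)\Omega$ and $\lambda(0)=1$, which have at $\eps=0$ a non-degenerate invariant torus of Diophantine frequency $\omega$. Calleja, Celletti and de la Llave showed that the torus is analytic in $\eps$ outside balls around the resonances $\lambda(\eps)=e^{ik\cdot\omega}$, of radii polynomially small in $|k|$. They conjectured that generically these balls cannot be filled.

We extend the torus to the sublevel sets of a sum of Brjuno type in $\lambda$. This sum bounds the loss in the width of analyticity of the torus, with the optimal constant one. In particular, the radii can be taken to be $\exp(-|k|/(\log^*|k|)^p)$ for any $p>1$, where $\log^*$ is the iterated logarithm. For generic families this is false when $p\le1$. We also prove the conjecture: for generic families, the curves $|\lambda(\eps)|=1$ are natural boundaries.
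\end{abstract}
\maketitle

\section{Introduction}

Mechanical systems with a friction proportional to the velocity, as well as discounted variational problems, give rise to maps that multiply a symplectic form by a constant $\lambda$. Such maps are called \emph{conformally symplectic}. When $\lambda=\lambda(\eps)$ is close to one, it is natural to look for their quasi-periodic motions by perturbing those of the Hamiltonian limit $\eps=0$. The perturbation is singular. It involves the small divisors $\lambda(\eps)-e^{ik\cdot\omega}$, which vanish at complex values of $\eps$ accumulating at the origin.

Calleja, Celletti and de la Llave \cite[Theorem 12]{CCL17} proved that the torus and the accompanying drift parameter are analytic, for small $\eps$, in the sets
\begin{equation}\label{oldset}
\G=\{\eps:\ |\lambda(\eps)-e^{ik\cdot\omega}|\ge A^{-1}|\lambda(\eps)-1|^{n+1}|k|^{-\tau}\ \text{ for all }k\ne0\},
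\end{equation}
where $A$ and $n$ are constants, and that the Lindstedt series is their asymptotic expansion. They conjectured that the excluded balls can be taken exponentially small \cite[Remark 1]{CCL17}, and that for generic families they cannot be filled \cite[Conjecture 22]{CCL17}.

In this paper we settle both questions for maps and determine the size of the balls.
\begin{itemize}
\item We introduce a sum $\B(\lambda)$ over the near resonances. If the unperturbed torus is analytic in a strip of width $\rho$, the perturbed one exists in the strip of width $\rho'$ for all small $\eps$ with $\B(\lambda(\eps))\le\sigma$, provided $\sigma<\rho-\rho'$. Generically this fails for $\sigma>\rho-\rho'$.
\item Balls of radii $\exp(-\psi(\log^*|k|)|k|)$ suffice when $\sum_j\psi(j)<\infty$. Under a mild regularity assumption on $\psi$, this condition is also necessary.
\item Generically, the solution cannot be continued analytically to any point at which $|\lambda(\eps)|=1$.
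\end{itemize}

The threshold in the second item is a nonlinear effect. For the linear cohomology equation, radii $e^{-\sigma|k|}$ cost a width $\sigma$ only once. In the nonlinear problem, each resonance narrows the strip seen by the following ones. The losses add up, and radii $e^{-\sigma|k|}$ are too small for every $\sigma>0$.

\subsection{Conformally symplectic systems with small dissipation}
The KAM theory of conformally symplectic systems was developed in \cite{CCL13}, extending the parameterization method of \cite{LGJV05}. The domains \eqref{oldset} were obtained for whiskered tori in \cite{CCL20}. Bustamante and Calleja \cite{BC19} gave numerical evidence for the conjectured shape of the domain for the dissipative standard map. Bustamante and de la Llave \cite{BL22,BL23} proved Gevrey bounds for the Lindstedt series when the nonlinearity is a trigonometric polynomial.

In the direction of optimality, \cite[Proposition 23]{CCL17} points out an obstruction to solving the linearized equation at a resonance. Our negative results start from that obstruction. For complex frequencies, rather than complex conformal factors, related domains are studied in \cite{CMS14}. Our results are analogous to those of Brjuno \cite{Br71} and Yoccoz \cite{Y95} on Siegel disks, although we do not use them.

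\subsection{Description of the method}
A Newton step with a divisor of size $\Gamma^{-1}$ normally requires an error smaller than $\Gamma^{-2}$. To reach the optimal constant, we have to work with errors of size close to $\Gamma^{-1}$. We combine the automatic reducibility of \cite{CCL13} with a Lyapunov--Schmidt reduction to the resonant mode. As in \cite{CW93}, it matters that the resonances are far apart. A weight adapted to the resonance shows that the nonlinear terms contribute very little to the resonant mode.

For the negative results, we construct perturbations that have one large Fourier coefficient along the torus. They are Gaussian wave packets of the kind used in analytic microlocal analysis \cite{Sj82}. To make the losses add up, we multiply the packet by a high power of a function that detects the oscillation left on the torus by the previous resonance.

Sections~\ref{sec:def} and~\ref{sec:inv} contain the definitions and the geometric identities, and Section~\ref{sec:main} the statements. The iterative step is in Section~\ref{sec:step}. Theorem~\ref{main} is proved in Section~\ref{sec:proofmain}, and Theorem~\ref{optimal} in Sections~\ref{sec:A} and~\ref{sec:BC}.

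\section{Some definitions}\label{sec:def}

We take $\torus=\real/2\pi\integer$, so that our widths are $2\pi$ times those of \cite{CCL17}. For $k\in\integer^d$ we write $|k|=\sum|k_i|$ and $e_k(\theta)=e^{ik\cdot\theta}$. For other vectors, $|\cdot|$ is the maximum norm. Let $\A_r$ be the space of bounded holomorphic functions on $\torus^d_r=\{|\Im\theta|<r\}$, with the supremum norm $\|\cdot\|_r$. We also use the norms
\[
|u|_r=\sum_m|\hat u(m)|e^{r|m|},\qquad |u|_{r,N}=\sum_m|\hat u(m)|e^{r\max(|m|,N)} .
\]
For $1/N\le\delta\le r$ they satisfy
\begin{equation}\label{norms}
|uv|_{r,N}\le|u|_r|v|_{r,N},\qquad |\partial^\beta u|_{r-\delta,N}\le N^{|\beta|}e^{-\delta N}|u|_{r,N}\quad(|\beta|\le1).
\end{equation}
The average of $u$ is $\av u$, and $u_+(\theta)=u(\theta+\omega)$. Finally, $\log^*n$ is the number of times one has to apply $\log$ to $n$ to obtain a number $\le1$.

\subsection{Diophantine properties}
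Put $\lambda_k=e^{ik\cdot\omega}$. Throughout, $\omega\in\real^d$ and the conformal factor satisfy
\[
|\lambda_k-1|\ge\gamma|k|^{-\tau}\quad(k\ne0),\qquad \lambda(\eps)=1+\alpha\eps^a+O(|\eps|^{a+1}),
\]
with $0<\gamma\le1\le\tau$, $\alpha\ne0$ and $a\ge1$.

\begin{definition}
For $\lambda\in\complex$ and $k\ne0$, set $b_k=\gamma(2|k|)^{-3\tau}$ and
\[
s_k(\lambda)=\frac1{|k|}\log^+\frac{b_k}{|\lambda-\lambda_k|},\qquad \B(\lambda)=\sum_{k\ne0}s_k(\lambda)\in[0,\infty].
\]
We call $k$ a \emph{resonance} of $\lambda$ if $s_k(\lambda)>0$.
\end{definition}

\begin{lemma}\label{sparse}
(a) If $k$ is a resonance of $\lambda$, then $|\lambda-1|\ge\frac\gamma2|k|^{-\tau}$.

(b) If $k\ne k'$ are resonances of $\lambda$ and $|k|\le|k'|$, then $|k'|\ge2|k|^3e^{|k|s_k(\lambda)/\tau}$.

(c) There are infinitely many $k$ with $|\lambda_k-1|\le2\pi/|k|$. For $0<\ell\le1$, every point of the unit circle is within $\ell$ of some $\lambda_m$ with $|m|\le C\ell^{-\tau-1}$.
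\end{lemma}

\begin{proof}
Part (a) is the triangle inequality. Part (b) follows from
\[
b_ke^{-|k|s_k}=|\lambda-\lambda_k|\ge|\lambda_{k'}-\lambda_k|-b_{k'}\ge\tfrac34\gamma(2|k'|)^{-\tau}.
\]
Dirichlet's theorem gives the first claim in (c). It also gives $m_0$ with $|m_0|\le C/\ell$ and $0<|\arg\lambda_{m_0}|\le\ell$. This argument is at least $\ell^\tau/C$, so the first $C\ell^{-\tau}$ multiples of $m_0$ prove the second claim.
\end{proof}

\subsection{Geometry of the level sets of $\B$}
For $\sigma,r_0>0$ and a positive sequence $\psi$, define
\begin{align*}
\D_{\sigma,r_0}&=\{\eps:\ |\eps|\le r_0,\ \B(\lambda(\eps))\le\sigma\},\\
\G_\psi&=\{\eps:\ |\lambda(\eps)-\lambda_k|\ge b_ke^{-\psi(\log^*|k|)|k|}\ \text{ for all }k\ne0\}.
\end{align*}
The set $\D_{\sigma,r_0}$ is compact, since $\B$ is lower semicontinuous. Its interior does not meet
\[
\Sigma=\{\eps:\ |\lambda(\eps)|=1\},
\]
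since $\B(\lambda_k)=\infty$ and the $\lambda_k$ are dense in the circle.

\begin{lemma}\label{inclusion}
Let $\sigma>0$ and $\sum\psi(j)<\infty$. For $r_0$ small, $\D_{\sigma,r_0}$ contains all points of $\G\cup\G_\psi$ with $|\eps|\le r_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{sparse}(a), the smallest size $N$ of a resonance of $\lambda(\eps)$ tends to infinity as $\eps\to0$. By (b), the resonances with $s_k\le|k|^{-1/2}$ contribute at most $2N^{-1/2}$ to $\B$. On $\G$ there are no others, since (a) gives $|k|s_k\le C\log|k|$.

If $s_k>|k|^{-1/2}$, the next resonance has size at least $e^{\sqrt{|k|}/\tau}$. Applying this twice, we see that at most two such resonances share a value of $\log^*|k|$. Hence $\B\le2N^{-1/2}+2\sum_{j\ge\log^*N}\psi(j)$ on $\G_\psi$.
\end{proof}

\section{The invariance equation and its normalization}\label{sec:inv}

The unknown is a pair $X=(K,\mu)$, where $K$ parameterizes a torus and $\mu\in\complex^d$ is the drift. The invariance equation is
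\begin{equation}\label{inv}
\F_\eps(X):=f_{\mu,\eps}\circ K-K_+=0 .
\end{equation}
We work in the setting of \cite[Theorem 12]{CCL17}.

\smallskip\noindent{\bf H} \ The form $\Omega(u,v)=u^\top Jv$ is a holomorphic symplectic form on an open subset of $(\complex/2\pi\integer)^d\times\complex^d$. The map $K_0$ is a Lagrangian embedding of $\torus^d$, which extends holomorphically to $\torus_\rho^d$ with values in that subset. The family $f$ is holomorphic near $K_0(\torus^d_\rho)\times\{(\mu_0,0)\}$ and satisfies $f_{\mu,\eps}^*\Omega=\lambda(\eps)\Omega$. The pair $X_0=(K_0,\mu_0)$ solves \eqref{inv} for $\eps=0$.

\subsection{Automatic reducibility}
We recall the identities of \cite{CCL13} in the form we need. The set where $DK_0$ has rank less than $d$ is closed and invariant under $\theta\mapsto\theta+\omega$. If it were not empty, it would contain a translate of $\torus^d$, and hence the whole strip. So $DK_0$ has full rank. Cartan's Theorem B then gives a holomorphic matrix $P_0$ on $\torus_\rho^d$ with $DK_0^\top J(K_0)P_0=\Id$. When $DK_0^\top DK_0$ is invertible on the strip, one may take $P_0=J^{-1}DK_0(DK_0^\top DK_0)^{-1}$, as in \cite{CCL17}.

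For $X$ close to $X_0$, put
\begin{gather*}
E=\F_\eps(X),\quad L=DK,\quad \Lambda=L^\top J(K)L,\quad P=P_0(L^\top J(K)P_0)^{-1},\\
M=[L\,|\,P],\qquad A=M_+^{-1}D_\mu f\circ K,\qquad \widetilde E=M_+^{-1}E .
\end{gather*}
The subscripts $1$ and $2$ will denote the first and the last $d$ rows. Define $S$ and $R$ by
\[
M_+^{-1}(Df\circ K)M=\begin{pmatrix}\Id&S\\0&\lambda\Id\end{pmatrix}+R,
\]
where the upper right block of $R$ is zero. The first block column of $R$ is $M_+^{-1}DE$. Its lower right block $R_{22}$ satisfies
\[
\Lambda_+S+\lambda\Id+R_{22}=L_+^\top J(K_+)(Df\circ K)P .
\]
On the other hand, conformal symplecticity gives
\[
\lambda\Id=(L_++DE)^\top J(K_++E)(Df\circ K)P,\quad
\lambda\Lambda=(L_++DE)^\top J(K_++E)(L_++DE).
\]
Therefore
\begin{equation}\label{linearin}
R\text{ is linear in }(E,DE,\Lambda_+),\qquad \lambda\Lambda-\Lambda_+\text{ is linear in }(E,DE),
\end{equation}
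with coefficients that are analytic functions of $\theta,K,L,K_+,L_+,\mu,\eps$. Moreover $\av\Lambda=0$ by Stokes' theorem, because $K$ is homotopic to $K_0$.

For a correction $Y=(W,\nu)$ we have
\begin{equation}\label{Psi}
\Psi(Y):=M_+^{-1}\F_\eps(K+MW,\mu+\nu)=\widetilde E+\LL Y+RW+Q(Y),
\end{equation}
where $Q$ is a power series in $Y$ starting at order two, and
\[
\LL Y=\big(W_1-W_{1+}+SW_2+A_1\nu,\ \ \lambda W_2-W_{2+}+A_2\nu\big).
\]

At an exact Lagrangian solution, any other matrix with $L^\top JP=\Id$ has the form $P+LZ$. This change of frame leaves $A_2$ unchanged and acts by
\begin{equation}\label{gauge}
S\mapsto S+Z-\lambda Z_+,\qquad A_1\mapsto A_1-Z_+A_2 .
\end{equation}
So the following hypothesis does not depend on $P_0$. It is the non-degeneracy condition of \cite{CCL17}, whose determinant is block triangular.

\smallskip\noindent{\bf HND} \ For $X=X_0$ and $\eps=0$, the matrices $\av S$ and $\av{A_2}$ are invertible.

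\subsection{Normalized solutions}
Let $M_0=[DK_0\,|\,P_0]$. We call $X$ \emph{normalized} if $\av{[M_0^{-1}(K-K_0)]_1}=0$, and we call a correction normalized if it preserves this condition. At $X_0$ and $\eps=0$, the equation $\LL Y=H$ consists of two classical cohomology equations, whose averages are adjusted by {\bf HND}. As shown in \cite[Section 6]{CCL17}, it has a unique normalized solution, with an arbitrarily small loss of width. Thus, for normalized corrections $\Delta$,
\begin{equation}\label{leftinv}
\|\Delta\|_{r'}\le C(r',r)\,\|D\F_0(X_0)\Delta\|_{r},\qquad 0<r'<r<\rho .
\end{equation}
This yields the normalized Lindstedt series. Its truncations $X_\eps^{[\le n]}$ solve \eqref{inv} up to $O(|\eps|^{n+1})$ in every $\A_r$ with $r<\rho$.

\begin{lemma}\label{apriori}
Let $0<r'<r<\rho$. There is $\eta>0$, depending on the family only through $f_{\cdot,0}$, with the following property. For small $\eps$, every normalized solution with $\|X-X_0\|_r\le\eta$ satisfies $\|X-X_\eps^{[\le n]}\|_{r'}\le C_n|\eps|^{n+1}$ for all $n\ge0$.
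\end{lemma}

\begin{proof}
Let $r'<r''<r$ and $\Delta=X-X_0$. By \eqref{leftinv} and the three lines theorem,
\[
\|\Delta\|_{r''}\le C'|\eps|+C\|\Delta\|^2_{(r''+r)/2}\le C'|\eps|+C\eta\|\Delta\|_{r''} ,
\]
where $C$ depends only on $f_{\cdot,0}$. So $\|\Delta\|_{r''}\le2C'|\eps|$ if $\eta$ is small. For $\Delta=X-X_\eps^{[\le n]}$, Taylor's formula now gives $D\F_0(X_0)\Delta=O(|\eps|^{n+1})+O(|\eps|\,|\Delta|)$ on $\torus^d_{r''}$. We apply \eqref{leftinv} $n$ times, on strips decreasing from $r''$ to $r'$.
\end{proof}

We denote by $\N_r$ the set of normalized $X$ with $\|X-X_0\|_r\le\eta$, where $\eta$ corresponds to $r'=r/2$.

\section{Statement of the main results}\label{sec:main}

\begin{theorem}\label{main}
Assume {\bf H} and {\bf HND}. Let $0<\rho'<\rho$ and $0<\sigma<\rho-\rho'$. Then there is $r_0>0$ such that the following hold.

A) For every $\eps\in\D_{\sigma,r_0}$, equation \eqref{inv} has exactly one solution $X_\eps=(K_\eps,\mu_\eps)$ in $\N_{\rho'}$.

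B) In the norm of $\A_{\rho'}$, the map $\eps\mapsto X_\eps$ is continuous on $\D_{\sigma,r_0}$ and analytic in its interior. For all $n$,
\[
\|X_\eps-X_\eps^{[\le n]}\|_{\rho'}\le C_n|\eps|^{n+1}.
\]

In particular, by Lemma~\ref{inclusion}, these conclusions hold near the origin in $\G$, and in $\G_\psi$ whenever $\sum\psi(j)<\infty$.
\end{theorem}

To speak of generic families, we use Weinstein coordinates around the torus. That is, we assume in addition that
\[
J=\begin{pmatrix}0&\Id\\-\Id&0\end{pmatrix},\qquad K_0(\theta)=(\theta,0),\qquad M_0=\Id,
\]
and that $f_{\mu,\eps}-\Id$ is holomorphic and bounded on $U=\torus^d_\rho\times\{|y|<1\}$, for $(\mu,\eps)$ in a polydisk around $(\mu_0,0)$. Near a real analytic Lagrangian torus this can always be arranged, with a smaller $\rho$ and after rescaling $y$ and $\Omega$.

Let $\HH_\complex$ be the Banach space of holomorphic functions on $U$ with norm $\|g\|=\sup_U(|g|+|\nabla g|)$. Let $\HH$ be the real subspace of the functions that are real for real arguments. The equations
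\[
x'=x+\partial_yg(x,y'),\qquad y'=y-\partial_xg(x,y')
\]
define a symplectic map $\Phi_g(x,y)=(x',y')$ at the points of $U$ whose distance to $\partial U$ exceeds $C(d)\|g\|$. We take $C(d)$ so large that, by Cauchy's estimate, $\Phi_g-\Id$ has Lipschitz constant less than $1/2$ there. The families
\[
f^g_{\mu,\eps}=\Phi_{\eps g}\circ f_{\mu,\eps}
\]
satisfy {\bf H} and {\bf HND}, with the same $X_0$ and the same conformal factor as $f$.

\begin{theorem}\label{optimal}
Let $f$ be any family as above, and let $0<\rho'<\rho$. Each of the following statements holds for $f^g$, for all $g$ in a residual subset of $\HH$.

A) Let $\sigma<\rho-\rho'$ and let $r_0$ be small. The solution of Theorem~\ref{main} cannot be continued analytically from an interior point of $\D_{\sigma,r_0}$ to a point of $\Sigma$, along any path and in any space $\A_r$, $r>0$. In particular, the Lindstedt series has zero radius of convergence in every $\A_r$.

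B) Let $\sigma>\rho-\rho'$. There is a sequence of points $\eps_k\to0$ with $\lambda(\eps_k)=\lambda_k$, $|k|\to\infty$, such that \eqref{inv} has no solution in $\N_{\rho'}$ when $|\eps-\eps_k|\le e^{-\sigma|k|}$. These balls contain points where $\B(\lambda(\eps))\le\sigma+o(1)$.

C) Let $\psi$ be non-increasing, with $\psi(j)\ge2^{-j}$ for large $j$ and $\sum\psi(j)=\infty$. There are points of $\G_\psi$ arbitrarily close to the origin at which \eqref{inv} has no solution in $\N_{\rho'}$.
\end{theorem}

In A), a continuation is a holomorphic family of solutions of \eqref{inv}. Its tori have to stay in the domain of $f^g$, but they need not be close to $K_0$. All the balls excluded from $\G$ are centered on $\Sigma$, so A) proves Conjecture 22 of \cite{CCL17}. Part B) shows that Theorem~\ref{main} fails for every $\sigma>\rho-\rho'$. By C), the sequence $\psi(j)=(1+j)^{-p}$ can be used for all families exactly when $p>1$, and no constant sequence can be used.

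\begin{remark}
We do not decide the borderline case $\sigma=\rho-\rho'$. Nor do we claim that the torus is destroyed at every individual point where $\B>\rho-\rho'$.
\end{remark}

\section{A quantitative KAM step across a resonance}\label{sec:step}

Fix $\rho'$ and put $\rho_*=\rho'/3$. Let $\rho_0\in(\rho',\rho)$ and an integer $N_0$ satisfy the following condition.

\smallskip\noindent{\bf HN} \ We have $|M_0^{\pm1}|_{\rho_0}\le N_0$. The Taylor coefficients of order $n$ of $J$ along $K_0$, and those of order $n\ge1$ of $f$ along $(K_0,\mu_0,0)$, have norm $|\cdot|_{\rho_0}$ at most $N_0^{n+1}$.

\smallskip
For fixed $\rho_0$, this holds for all large $N_0$ by Cauchy's estimates. We assume that $|\eps|\le e^{-2\rho N_0}$ and that $N_0$ is large. The threshold for $N_0$ and the constants $C$ depend on $d,\gamma,\tau,\rho,\rho'$, the function $\lambda$, the inverses in {\bf HND} and the constant $C_0$ of Lemma~\ref{apriori}. They do not depend on $\rho_0$, which will matter in Section~\ref{sec:BC}.

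A \emph{chain} is a sequence $k_0,k_1,\dots$ in $\integer^d$ whose sizes $N_j=|k_j|$ satisfy $N_j^2\le N_{j+1}\le N_j^4$. Put $\delta_j=N_j^{-1/4}$ and $\kappa_j=\exp(-N_j^{2/3})$. At stage $j$ we drop the index and write $N'=N_{j+1}$. We write
\[
u\lesssim v\quad\text{for}\quad u\le e^{C\sqrt N}v .
\]
The factor $e^{C\sqrt N}$ is smaller than any fixed power of $1/\kappa$, and $1/\kappa$ is smaller than any fixed power of $e^{\delta N}$. At stage $j$ we assume that
\begin{equation}\label{offchain}
|\lambda-\lambda_m|\ge b_m/2\quad\text{for all $m$ outside the chain with }0<|m|<N' .
\end{equation}

\begin{definition}
A normalized $X$ is \emph{admissible} at stage $j$, with width $r\in[2\rho_*,\rho_0]$, if:
\begin{itemize}
\item[(a1)] $|\partial^\beta(X-X_0)|_r\le\sum_{i<j}\kappa_i^{1/2}$ for $|\beta|\le2$;
\item[(a2)] $|E|_{r,N}\le1$;
\item[(a3)] for $i<j$ we have $|\lambda-\lambda_{k_i}|\ge e^{-\rho N_i}$ and $|\hat S(-k_i)|\le|\lambda-\lambda_{k_i}|+\sum_{i<l<j}e^{-\rho_*N_l}$.
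\end{itemize}
\end{definition}

The pair $X_0$ is admissible at stage $0$ with width $\rho_0$, since $|E|_{\rho_0,N_0}\le2N_0^2e^{\rho N_0}|\eps|$.

Let $X$ be admissible, and put $p=r-\delta$. By {\bf HN} and (a1), the functions $M^{\pm1}$, $S$, $A$ and the coefficients in \eqref{linearin} have norm $|\cdot|_r$ at most $N_0^C$. They differ by at most $e^{-\sqrt{N_0}}$ from their values at $X_0$, $\eps=0$. The coefficients of order $n$ of $Q$ have norm at most $N_0^{Cn}$.

Since $N_i\le\sqrt N$ for $i<j$, we have $|\lambda-\lambda_m|^{-1}\lesssim1$ for $0<|m|<N'$, $m\ne k$. We estimate the modes $0<|m|<N$ of $\Lambda$ by \eqref{linearin}, and the modes $|m|\ge N$ by $|\Lambda|_r\lesssim1$. Using \eqref{norms}, this gives $|\Lambda|_{p,N}\lesssim e^{-\delta N}$, and then
\begin{equation}\label{ER}
|\widetilde E|_{p,N}+|R|_{p,N}\lesssim e^{-\delta N},\qquad |E|_0+|\Lambda|_0+|R|_0\lesssim e^{-rN}.
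\end{equation}
The step is governed by the resonant coefficient of the error,
\[
c=\widehat{\widetilde E_2}(k),\qquad |c|\lesssim e^{-rN}.
\]

\subsection{Weights adapted to the resonance}
For $0\le q\le p$, let $\|u\|_{(q)}=\sum|\hat u(m)|e^{w_q(m)}$, where
\[
w_q(m)=\min\Big\{p\max(|m|,N),\ \ \min_{n\ge1}\big(p|m-nk|+nqN\big)\Big\}.
\]

\begin{lemma}\label{weights}
We have $w_q(k)=qN$, $w_q(0)=w_q(-k)=pN$, and
\[
|u|_{q,N}\le\|u\|_{(q)}\le|u|_{p,N},\qquad\|uv\|_{(q)}\le\|u\|_{(q)}\min\big(\|v\|_{(q)},|v|_p\big).
\]
Moreover, for $l\ge2$,
\begin{equation}\label{gain}
|\widehat{vu_1\cdots u_l}(k)|\le e^{-(p+q)N}|v|_p\|u_1\|_{(q)}\cdots\|u_l\|_{(q)} .
\end{equation}
\end{lemma}

\begin{proof}
By the triangle inequality, $w_q(m)\ge q\max(|m|,N)$ and $w_q(m+m')\le w_q(m)+\min(w_q(m'),p|m'|)$. This proves the first inequalities, and the three values are read off the definition.

For \eqref{gain}, let $m_0+m_1+\dots+m_l=k$. We must show that $p|m_0|+\sum_{i\ge1}w_q(m_i)\ge(p+q)N$. If some $w_q(m_i)$ is given by the first expression, it is at least $pN$, and any other one is at least $qN$. Otherwise the minima are attained at integers $n_i$ with $\sum n_i\ge2$, and the sum is at least $p|k-\sum n_ik|+2qN\ge(p+2q)N$.
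\end{proof}

In the rest of this section, $\|\cdot\|$ is any of the norms $\|\cdot\|_{(q)}$ or the smaller norm $|\cdot|_0$. The vector $\nu$ is regarded as a constant function.

\subsection{Estimates of cohomology equations}
Let $\Pi$ be the projection that removes the modes $|m|\ge N'$, and also the mode $k$ of the second component.

\begin{lemma}\label{linear}
Given $H$ and $z\in\complex^d$, there is a unique normalized $Y=\Sol H+\Z z$ such that $W$ has degree less than $N'$, $\widehat{W_2}(k)=z$ and $\Pi\LL Y=\Pi H$. We have
\[
\|\Sol H\|\lesssim\|H\|,\qquad\|\Z z\|\lesssim\|ze_k\|.
\]
If $H=0$, then $|W_2-ze_k|_p\lesssim e^{-rN}|z|$. For any normalized $Y$,
\begin{equation}\label{tail}
|Y-\Sol\LL Y-\Z\widehat{W_2}(k)|_0\lesssim\sum_{|m|\ge N'}|\widehat W(m)| .
\end{equation}
\end{lemma}

\begin{proof}
For $m\ne0,k$, the second equation gives $\widehat{W_2}(m)=(\widehat{H_2}(m)-\widehat{A_2}(m)\nu)/(\lambda-\lambda_m)$. The averages of the two equations then form a linear system for $(\av{W_2},\nu)$, with matrix
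\[
\begin{pmatrix}\av S&\av{A_1}-\Theta\\(\lambda-1)\Id&\av{A_2}\end{pmatrix},\qquad
\Theta=\sum_{0<|m|<N',\ m\ne k}\frac{\hat S(-m)\widehat{A_2}(m)}{\lambda-\lambda_m}.
\]
The datum $z$ enters this system only through $\hat S(-k)z=\av{Sze_k}$.

By (a3), $|\hat S(-k_i)|\le2|\lambda-\lambda_{k_i}|$ for $i<j$. Together with \eqref{offchain} and the exponential decay of $\widehat{A_2}$, this gives $|\Theta|\le N_0^C$. Since $|\lambda-1|\le Ce^{-2\rho N_0}$, {\bf HND} shows that the matrix has an inverse of norm at most $N_0^C$. The first equation then determines $W_1-\av{W_1}$. The normalization determines $\av{W_1}$, because $\av{[M_0^{-1}L]_1}$ is close to $\Id$.

We have used only Fourier multipliers of size $\lesssim1$ and multiplications by functions with $|\cdot|_p\lesssim1$. So the bounds follow from Lemma~\ref{weights}. The left side of \eqref{tail} vanishes on normalized polynomials of degree less than $N'$. We reduce to this case by truncating $W$ and readjusting $\av{W_1}$.
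\end{proof}

\subsection{The iterative step}

\begin{proposition}\label{step}
Let $X$ be admissible at stage $j$ with width $r$.

(i) Suppose that, for some $q\in[2\rho_*,p]$,
\begin{equation}\label{cond}
|\lambda-\lambda_k|\ge e^{-pN},\qquad|c|\,e^{qN}\le\tfrac14\kappa\,|\lambda-\lambda_k| .
\end{equation}
Then there is $X'=X+(MW,\nu)$ that is admissible at stage $j+1$ with width $q$. With $z=\widehat{W_2}(k)$, we have
\begin{equation}\label{shape}
|W|_q+|\nu|\lesssim\kappa,\qquad|W_2-ze_k|_q\lesssim\kappa^2,\qquad|z|\ge\frac{|c|}{2|\lambda-\lambda_k|}-e^{-rN}.
\end{equation}
The pair $X'$ does not depend on $r$ or $q$. It is holomorphic in any parameters on which the data depend holomorphically.

(ii) Suppose that $X^*\in\N_{\rho'}$ solves \eqref{inv} and that $|X^*-X|_0\le e^{-\rho_*N/2}$. Then
\begin{equation}\label{necessary}
|c|\lesssim\big(|\lambda-\lambda_k|+e^{-pN}\big)e^{-\min(r,\rho')N}.
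\end{equation}
If \eqref{cond} also holds, then $|X^*-X'|_0\le e^{-\rho_*N'/2}$.
\end{proposition}

\begin{proof}
\emph{The non-resonant equations.} By Lemma~\ref{linear}, we solve $\Pi\Psi(Y)=0$ with $\widehat{W_2}(k)=z$ by finding a fixed point of
\begin{equation}\label{fixed}
Y\mapsto\Z z-\Sol\big(\widetilde E+RW+Q(Y)\big).
\end{equation}
By \eqref{ER} and Lemma~\ref{weights}, this map has Lipschitz constant $\lesssim\kappa^{1/2}$ on the ball $\|Y\|\le\kappa^{1/2}$, in each of our norms. It preserves the ball if $\|ze_k\|\le\kappa$. So for $|z|\le\kappa$ there is a fixed point $Y(z)$, which is unique in the ball for $|\cdot|_0$. It satisfies
\begin{gather*}
\|Y(z)\|_{(q)}\lesssim|z|e^{qN}+e^{-\delta N}\quad\text{whenever }0\le q\le p\text{ and }|z|e^{qN}\le\kappa,\\
\|Y(z)-Y(z')\|_{(0)}\lesssim|z-z'| .
\end{gather*}

\emph{The resonant equation.} The mode $k$ of $\Psi_2(Y(z))$ is
\begin{equation}\label{bif}
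(\lambda-\lambda_k)z+c+\phi(z),\qquad\phi(z)=\widehat{A_2}(k)\nu+\widehat{[RW+Q(Y)]_2}(k).
\end{equation}
We apply \eqref{gain} to $RW$ and to the terms of $Q$. With $q=p$, we get $|\phi(0)|\lesssim e^{-2rN}$; here $w_p(0)=pN$ gives $|\nu|\lesssim e^{-rN}$. With $q=0$, we get that $\phi$ has Lipschitz constant $\lesssim\kappa e^{-pN}$, hence at most $\frac12e^{-pN}$.

\emph{Proof of (i).} By \eqref{cond}, the map $z\mapsto-(c+\phi(z))/(\lambda-\lambda_k)$ is a $\frac12$-contraction of $\{|z|\le\kappa\}$. Its value at $0$ is within $e^{-rN}$ of $-c/(\lambda-\lambda_k)$. So its fixed point satisfies $|z|e^{qN}\le\kappa$ and the last inequality in \eqref{shape}. Then $Y=Y(z)$ satisfies $\|Y\|_{(q)}\lesssim\kappa$ and $\|Y-\Z z\|_{(q)}\lesssim\kappa^2$, which gives the rest of \eqref{shape}. Both fixed points are characterized without reference to $r$ and $q$, and they are uniform limits of holomorphic iterations.

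We check admissibility. Since $W$ has degree less than $N^4$ and $|\partial^\beta M|_p\lesssim1$, we have $\|\partial^\beta(X'-X)\|_{(q)}\lesssim\kappa$ for $|\beta|\le2$. This gives (a1). The function $\Psi(Y)$ has only modes $|m|\ge N'$, so
\[
|\F_\eps(X')|_{q,N'}\le|M|_q|\Psi(Y)|_q\lesssim\kappa,
\]
which gives (a2). Finally, $S'-S$ is a power series without constant term in $X'-X$, $L'-L$ and their translates. Hence $\|S'-S\|_{(q)}\lesssim\kappa$. It follows that $|S'-S|_0\le e^{-\rho_*N}$. Since $w_q(-k)=pN$ and $|\hat S(-k)|\lesssim e^{-rN}$, it also follows that $|\hat S'(-k)|\le e^{-pN}\le|\lambda-\lambda_k|$. This gives (a3).

\emph{Proof of (ii).} Write $X^*=X+(MW^*,\nu^*)$ and $z^*=\widehat{W_2^*}(k)$. Then $\Psi(Y^*)=0$ and $|Y^*|_0\le\kappa$. By Cauchy's estimate, $|\widehat{W^*}(m)|\lesssim e^{-\min(r,\rho')|m|}$. By \eqref{tail}, $Y^*$ is a fixed point of \eqref{fixed}, with $z=z^*$, up to an error $\lesssim e^{-\rho_*N'}$. Therefore
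\[
|Y^*-Y(z^*)|_0+|(\lambda-\lambda_k)z^*+c+\phi(z^*)|\lesssim e^{-\rho_*N'} .
\]
The bounds on $\phi$ and $z^*$ now give \eqref{necessary}. Under \eqref{cond} we also get $|z^*-z|\lesssim e^{pN-\rho_*N'}$, and the last claim follows because $N'\ge N^2$.
\end{proof}

By Lemma~\ref{apriori}, every solution in $\N_{\rho'}$ satisfies the hypothesis of (ii) at stage $0$. By induction, \emph{it does so at every stage that the iteration reaches from $X_0$}.

\subsection{Choice of the chain}\label{sec:chain}
Let $\lambda^\circ=\lambda(\eps^\circ)$ with $|\eps^\circ|\le e^{-2\rho N_0}$. By Lemma~\ref{sparse}, the resonances of $\lambda^\circ$ have size at least $N_0^2$, and each size exceeds the cube of the previous one. So there is a chain that contains all of them. Indeed, given $N_j$, let $k_{j+1}$ be the next resonance if its size is at most $N_j^4$, and any vector of size $N_j^2$ otherwise.

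Suppose that
\begin{equation}\label{near}
|\lambda-\lambda_m|\ge\tfrac12|\lambda^\circ-\lambda_m|\qquad\text{for }0<|m|<N' .
\end{equation}
Then \eqref{offchain} holds, and $|\lambda-\lambda_k|\ge\frac12b_ke^{-s_k(\lambda^\circ)N}$. Since $|c|\lesssim e^{-rN}$, condition \eqref{cond} holds with
\begin{equation}\label{loss}
q=r-\delta-s_k(\lambda^\circ),
\end{equation}
provided this number is at least $2\rho_*$. A step with this choice of $q$ will be called \emph{ordinary}.

\section{Proof of Theorem~\ref{main}}\label{sec:proofmain}

Choose $\rho''>\rho'$ and $\rho_0<\rho$ with $\rho_0-\sigma>\rho''$. Take $N_0$ so large that $\sum\delta_j\le2N_0^{-1/4}<\rho_0-\sigma-\rho''$, and put $r_0=e^{-2\rho N_0}$.

Let $\eps\in\D_{\sigma,r_0}$. We use the chain of $\eps^\circ=\eps$ and perform ordinary steps. By \eqref{loss}, the total loss of width is at most $\sum\delta_j+\B(\lambda(\eps))$, so all the widths exceed $\rho''$. The iterates converge in $|\cdot|_{\rho''}$ to a normalized $X_\eps$ with $|X_\eps-X_0|_{\rho''}\le e^{-\sqrt{N_0}}$. It is a solution by (a2). By Proposition~\ref{step}(ii), any solution in $\N_{\rho'}$ is the limit of the same iterates. This proves A).

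The solutions are bounded in $\A_{\rho''}$, so they form a precompact set in $\A_{\rho'}$. If $\eps_n\to\eps$ in $\D_{\sigma,r_0}$, every limit point of $X_{\eps_n}$ is a solution in $\N_{\rho'}$, and therefore equals $X_\eps$. This proves continuity.

If $\eps^\circ$ is an interior point, then $|\lambda^\circ|\ne1$. So \eqref{near} holds for all $m$ when $\eps$ is in a neighborhood of $\eps^\circ$. There we can use a single chain, and the iterates are holomorphic and converge uniformly. This proves analyticity. The asymptotic expansion is Lemma~\ref{apriori}, with $r=\rho''$ and $r'=\rho'$. \qed

\begin{remark}\label{twist}
For the families $f^g$, the proof gives an $r_0$ that is uniform on bounded subsets of $\HH_\complex$, and it shows that $X_\eps$ is holomorphic in $g$. Also, for a solution with $|\lambda|\ne1$, put
\[
\T=\av{A_1}-\sum_{m\in\integer^d}\frac{\hat S(-m)\widehat{A_2}(m)}{\lambda-\lambda_m}.
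\]
This matrix is invariant under \eqref{gauge}. The bound on $\Theta$ passes to the limit, so $(\lambda-1)\T=-\av S\av{A_2}+O(N_0^C|\lambda-1|)$. Hence $\T$ is invertible in the interior of $\D_{\sigma,r_0}$.
\end{remark}

\section{Proof of A) in Theorem~\ref{optimal}}\label{sec:A}

On the range of $\Phi_{\eps g}$, let $\Xi(x',y')=(x,y')$. This map is injective and holomorphic. We write $\widetilde K=\Xi\circ K$. Differentiating the equations that define $\Phi$, we get
\begin{equation}\label{variation}
H:=\partial_tf^{g+th}\big|_{t=0}\circ K=\eps J\nabla(h\circ\Xi)\circ(K_++E).
\end{equation}

\subsection{Reduction to the linearized equation}
Fix an integer $n_0$, and an $r_0$ that is valid for all $g\in\HH_\complex$ with $\|g\|\le n_0+1$. If a continuation to $\Sigma$ exists, we stop it the first time the path meets $\Sigma$. It is then given along overlapping disks $\Delta_0,\dots,\Delta_l$ with rational centers and radii, where $\Delta_0\subset\D_{\sigma,r_0}$ and only $\Delta_l$ meets $\Sigma$. We may assume that, for some integer $n_1$, we have $\|X-X_0\|_{1/n_1}\le n_1$, and that the inequalities defining the domain of $f^g$ hold on $K(\torus^d_{1/n_1})$ with margin $1/n_1$.

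There are countably many choices of these data. For each choice, the set of $g\in\HH$ with $\|g\|\le n_0$ that admit such a continuation is closed, by Montel's theorem. By Baire's theorem it suffices to show that this set contains no ball. Suppose that it contains the closed ball of radius $t_0\le1/2$ around $g$.

We use Bernstein's argument for separately analytic functions; see \cite{Si69}. Let $h\in\HH$ with $\|h\|\le1$. The continuation for $g+th$ is continuous in $t\in[-t_0,t_0]$, by Montel's theorem and the identity theorem. Expand it in Chebyshev polynomials of $t/t_0$. The coefficients are holomorphic and uniformly bounded along the disks. On $\Delta_0$ they decay geometrically, because there the solution is holomorphic and bounded for $|t|<1$. By the three circles theorem, they decay geometrically on compact subsets of each disk, uniformly in $h$.

Hence the derivative $(\dot K,\dot\mu)$ at $t=0$ exists and is holomorphic along the disks. It is linear in $h$ on $\Delta_0$, and so everywhere. We extend it linearly to $h\in\HH_\complex$. Locally uniformly in $\eps$,
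\begin{equation}\label{global}
|\dot\mu|\le C\|h\| .
\end{equation}

Each torus $K=(\theta+u,v)$ of the continuation is an embedding of $\torus^d$. Indeed, the set where $DK$ drops rank is closed and invariant. It is not all of $\torus^d$, because $\av{\det(\Id+Du)}=1$, so it is empty. If $K(\theta)=K(\theta')$, invariance gives $K(\cdot+\theta'-\theta)=K$, and averaging gives $\theta=\theta'$.

The torus is also Lagrangian. This follows from $\lambda\Lambda=\Lambda_+$ when $|\lambda|\ne1$, and by continuity otherwise. Near any $\eps'$, a frame that is holomorphic in $\eps$ and smooth on $\torus^d$ is obtained by replacing $P_0$ with $J^{-1}\overline{DK_{\eps'}}$. The last $d$ rows of $M^{-1}$ are $L^\top J$. So the linearized equation is
\[
\LL\dot Y=-\widetilde H,\qquad \widetilde H=M_+^{-1}H,\qquad\widetilde H_2=-\eps\nabla(h\circ\widetilde K)_+ .
\]

We draw two consequences. First, if $\lambda(\eps)=\lambda_k$, the mode $k$ of the second component gives $\widehat{A_2}(k)\dot\mu=i\eps\lambda_k\,\widehat{h\circ\widetilde K}(k)\,k$. The function $A_2=L_+^\top JD_\mu f^g\circ K$ is analytic in a fixed strip. So, for $\eps$ away from zero,
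\begin{equation}\label{obstruction}
|\widehat{h\circ\widetilde K}(k)|\le Ce^{-|k|/(2n_1)}|\dot\mu| .
\end{equation}
Second, if $|\lambda|\ne1$, we solve the second component and average the first. This gives
\begin{equation}\label{local}
|\T\dot\mu|\le C\sup_{\torus^d}|(\nabla h)\circ\widetilde K|,
\end{equation}
locally uniformly outside $\Sigma$.

Let $\Delta'$ be a component of $\Delta_l\setminus\Sigma$ that meets $\Delta_{l-1}$. By Remark~\ref{twist} and the identity theorem, $\det\T$ has only isolated zeros in $\Delta'$. Fix $\eps_*\in\Delta_l\cap\partial\Delta'$ with $\eps_*\ne0$ and $\lambda'(\eps_*)\ne0$.

\subsection{Peak functions}
Let $\iota(x,y)=(e^{ix_1},\dots,e^{ix_d},y)$ and $Z=\iota\circ\widetilde K_{\eps_*}$. Let $\theta_0\in\torus^d$ maximize the Hermitian norm $|Z|_2$. Put $Z_0=Z(\theta_0)$ and $\varphi=(\iota-Z_0)\cdot\overline{Z_0}$. Since $Z$ is an embedding,
\begin{equation}\label{peak}
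\Re\varphi\circ\widetilde K_{\eps_*}\le-\tfrac12|Z-Z_0|_2^2\le-C^{-1}\operatorname{dist}(\theta,\theta_0)^2 .
\end{equation}
So $\varphi\circ\widetilde K_{\eps_*}$ has value $0$ and gradient $i\xi$ at $\theta_0$, for some $\xi\in\real^d$.

Let $\eps$ be close to $\eps_*$ and let $\xi'\in\real^d$ be close to $\xi$. Since $DZ(\theta_0)$ has rank $d$, we can add to $\varphi$ a small affine function of $\iota$ so that its composition with $\widetilde K_\eps$ has value $0$ and gradient $i\xi'$ at $\theta_0$. The real part then changes by a function that is small in $C^2$ and vanishes with its gradient at $\theta_0$. So the bound by $-C^{-1}\operatorname{dist}(\theta,\theta_0)^2$ persists, with a larger $C$. In particular, we may assume that $\xi\ne0$.

By Lemma~\ref{sparse}(c), there are $k_n\in\integer^d$ and $\eps_n\to\eps_*$ with $k_n/n\to\xi$ and $\lambda(\eps_n)=\lambda_{k_n}$. Let $\varphi_n\to\varphi$ correspond to $\eps_n$ and $\xi'=k_n/n$, and put $h_n=e^{n\varphi_n}$. Substitute $\theta=\theta_0+t/\sqrt n$ in the Fourier integral. By dominated convergence, we obtain in the limit a Gaussian integral whose quadratic form has negative definite real part. Such an integral is not zero. Hence $|\widehat{h_n\circ\widetilde K_{\eps_n}}(k_n)|\ge C^{-1}n^{-d/2}$. By \eqref{obstruction}, there is $c_1>0$ such that, for $h=h_n$ and $n$ large,
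\begin{equation}\label{large}
|\dot\mu(\eps_n)|\ge e^{c_1n}.
\end{equation}

Take a disk in $\Delta'$, of small radius $\varrho$, tangent to $\Sigma$ at $\eps_*$. Take a concentric circle of radius $\varrho_1<\varrho$ on which $\det\T\ne0$. On this circle, \eqref{local} and \eqref{peak} give $|\dot\mu|\le Cne^{C_1\varrho n}$. On the concentric circle of radius $2\varrho$, \eqref{global} gives $|\dot\mu|\le Ce^{C_1n}$. Here $C_1$ does not depend on $\varrho$ or $\varrho_1$. By the three circles theorem,
\[
\limsup_{n\to\infty}\frac1n\log|\dot\mu(\eps_n)|\le C_1\varrho+C_1\frac{\log(\varrho/\varrho_1)}{\log2}.
\]
This contradicts \eqref{large} when $\varrho$ is small and $\varrho_1$ is close to $\varrho$.

Finally, suppose that the Lindstedt series converges in some $\A_r$. By the uniqueness in Theorem~\ref{main}, its sum agrees with $X_\eps$ near the origin. It is then a continuation to $0\in\Sigma$, which we have excluded. \qed

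\section{Proof of B) and C) in Theorem~\ref{optimal}}\label{sec:BC}

By Montel's theorem, having no solution in $\N_{\rho'}$ for all $\eps$ in a given compact set near the origin is an open condition on $g$. So, by Baire's theorem, it suffices to prove the following. Given $g_0\in\HH$ and $0<\vartheta_0<1$, there is $g\in\HH$ with $\|g-g_0\|<\vartheta_0$ that has one ball as in B), or one point as in C), as close to the origin as we wish.

We use Section~\ref{sec:step} with $N_0\to\infty$ and
\[
\rho_0=\rho-\zeta,\qquad\zeta=N_0^{-1/(d+4)} .
\]
Let $g$ range over a bounded subset of $\HH_\complex$. For $\theta\in\torus^d_{\rho-\zeta/2}$, the map $f^g-\Id$ is holomorphic and bounded on the polydisk of radius $\zeta^2/C$ around $(K_0(\theta),\mu_0,0)$. So its Taylor coefficients of order $n$ have norm $|\cdot|_{\rho_0}$ at most $C\zeta^{-d}(C/\zeta^2)^n$, and {\bf HN} holds.

If $X$ is admissible with width $r$, then $\widetilde K=(x(\theta),y(\theta))$ is within $N_0^{-2}$ of $(\theta,0)$, in $C^2$, on the closed strip of width $r$. This follows from (a1) and $|\eps|\le e^{-2\rho N_0}$.

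\subsection{Exciting one resonance}
In the next two lemmas $\eps$ is fixed, $k=k_j$ is a resonance of $\lambda$, and $N=|k|$. The pair $X$ is the $j$-th iterate for some $g\in\HH$, and it has width $r$.

\begin{lemma}\label{excite}
Suppose that the first $j$ steps can be performed, with final width $r$, on the ball of radius $\vartheta$ around $g$ in $\HH_\complex$. Let $G\ge N^{2/3}$, and let $h\in\HH_\complex$ satisfy
\begin{equation}\label{test}
|\widehat{h\circ\widetilde K}(k)|\ge e^{-rN-G},\qquad|h(x,y)|\le e^{-4G}\ \text{ for }|\Im x|\le1/N_0 .
\end{equation}
Put $t_0=\vartheta/\|h\|$, and assume that $|\lambda-\lambda_k|+e^{-rN}\le t_0e^{-4G}$. Then there is $g'\in\HH$ with
\[
\|g'-g\|\le\vartheta/4,\qquad|c(g')|\ge t_0^2\,e^{-rN-5G}.
\]
\end{lemma}

\begin{proof}
A dot denotes the derivative along $g+th$ at $t=0$. Write $\dot X=(M\dot W,\dot\nu)$, and let $\widetilde H=M_+^{-1}H$ with $H$ as in \eqref{variation}. Then
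\[
M_+^{-1}\dot E=\LL\dot Y+R\dot W+\widetilde H .
\]
Cauchy's estimate in $t$ gives $|\dot E|_0\le e^{-rN}/t_0\le e^{-4G}$ and $|\dot Y|_r+|D\dot K|_r\lesssim1/t_0$. So $R\dot W$, and the modes $|m|\ge N$ of $\dot W$ and $D\dot K$, are $\lesssim e^{-4G}$ in $|\cdot|_0$. By \eqref{test}, also $|\widetilde H|_0\lesssim e^{-4G}$. Now \eqref{tail} gives $|\dot Y|_0\lesssim e^{-4G}$. Splitting $D\dot K$ at the mode $N$, we get $|D\dot K|_0+|\dot M|_0\lesssim e^{-4G}$.

We have
\[
\dot c=(\lambda-\lambda_k)\widehat{\dot W_2}(k)+\widehat{A_2}(k)\dot\nu+\big[R\dot W+\partial_t(M_+^{-1})E+\widetilde H\big]_2^{\wedge}(k).
\]
By the preceding bounds, \eqref{ER} and the hypothesis on $|\lambda-\lambda_k|$, every term except that of $\widetilde H$ is $\lesssim e^{-rN-4G}$. Next, $\widetilde H_2=L_+^\top JH-\Lambda_+\widetilde H_1$. By \eqref{variation} and \eqref{ER}, this differs on $\torus^d$ from $-\eps\nabla(h\circ\widetilde K)_+$ by $\lesssim e^{-rN-4G}$. Lemma~\ref{sparse}(a) gives $|\eps|\ge N^{-C}$. Therefore $|\dot c|\ge2e^{-rN-2G}$.

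Write $h=h_1+ih_2$, with $h_1,h_2\in\HH$ of norm at most $\|h\|$. For one of them, the function $u(t)=e^{rN}c(g+tt_0h_i)$ has $b:=|u'(0)|\ge t_0e^{-2G}$. It is holomorphic in the unit disk and bounded by some $B\lesssim1$. At the real point $t=b/(4B)\le1/4$,
\[
|u(t)-u(0)|\ge bt-2Bt^2=b^2/(8B).
\]
So one of $|u(0)|$ and $|u(t)|$ is at least $t_0^2e^{-5G}$.
\end{proof}

\begin{lemma}\label{packet}
Let $k=nk^-+m$ with $n\ge0$ and $k^-,m\in\integer^d$. Let $\varsigma\in\{\pm1\}^d$ satisfy $\varsigma\cdot k=|k|$ and $\varsigma\cdot m\ge|m|/2$. Put $\theta_0=-ir\varsigma$, $x_0=x(\theta_0)$ and $G=|m|/N_0$, and assume that $G\ge N_0$.

If $n>0$, assume also that there are a polynomial $\chi$ and numbers $0<\varrho\le1\le B$ such that $nB\le\varrho^2G/N_0$ and
\begin{equation}\label{chi}
\begin{aligned}
&|\chi(x,y)|\le e^{B(1+|x-x_0|)}&&\text{for }x\in\complex^d,\ |y|\le2,\\
&\chi(\widetilde K(\theta_0+t))=e^{ik^-\cdot t+\varphi(t)},\quad\|\varphi\|_{C^2}\le B&&\text{for real }t,\ |t|\le\varrho .
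\end{aligned}
\end{equation}
Then some $h\in\HH_\complex$ satisfies \eqref{test} and $\log\|h\|\le CG+\rho|m|-r\varsigma\cdot m$.
\end{lemma}

\begin{proof}
If $n=0$, take $\varrho=1$ and omit $\chi$ and $\varphi$. In both cases $G\varrho^2\ge N_0$. Write $v^2=v\cdot v$. Let $h(x,y)=\sum_{l\in\integer^d}h_0(x+2\pi l,y)$, where
\[
h_0(x,y)=\chi(x,y)^n\exp\big(-G(x-x_0)^2+i\beta\cdot(x-x_0)\big),\qquad Dx(\theta_0)^\top\beta=m+in\nabla\varphi(0).
\]
Note that $|\beta-m|\le CG/N_0$. Shifting the contour and unfolding the sum, we get
\[
\widehat{h\circ\widetilde K}(k)=(2\pi)^{-d}e^{-rN}\int_{\real^d}h_0(\widetilde K(\theta_0+t))\,e^{-ik\cdot t}\,dt .
\]
The choice of $\beta$ cancels the linear terms in the exponent. For $|t|\le\varrho$, the integrand is therefore
\[
\exp\big(n\varphi(0)-Gt^2+O(Gt^2/N_0)\big).
\]
Its integral over this region is $e^{n\varphi(0)}(\pi/G)^{d/2}(1+o(1))$.

For $|t|\ge\varrho$ we have $nB(1+|t|)\le2Gt^2/N_0$, so the integrand has modulus at most $e^{-Gt^2/2}$. This region contributes at most $CG^{-d/2}e^{-G\varrho^2/4}$, which is negligible because $n|\varphi(0)|\le G\varrho^2/N_0$. This proves the first inequality in \eqref{test}.

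For $|\Im x|\le\rho+1$ and $|y|\le2$, summing the Gaussians gives
\[
|h(x,y)|\le\exp\big(CG+|m|\,|\Im x|-r\varsigma\cdot m\big).
\]
Since $r\varsigma\cdot m\ge\rho_*N_0G$, this implies the second inequality in \eqref{test}. The bound on $\|h\|$ follows from Cauchy's estimate on disks of radius $1/|m|$.
\end{proof}

\subsection{The first resonance and the proof of B)}\label{sec:first}
By Lemma~\ref{sparse}(c), we can take $k$ with $N=|k|$ as large as we wish and $|\lambda_k-1|\le2\pi/N$. Put $N_0=\lfloor\sqrt{\log N}\rfloor$. Let $\lambda$ satisfy $|\lambda-\lambda_k|\le e^{-N/\log N_0}$. It equals $\lambda(\eps)$ for some $\eps$ with $|\eps|\le CN^{-1/a}$, which is much smaller than $e^{-2\rho N_0}$.

If $m$ is a resonance of $\lambda$ smaller than $k$, Lemma~\ref{sparse} gives $N\le C|m|^\tau$ and $|m|s_m\le\tau\log N$. Hence
\begin{equation}\label{weak}
|m|\,s_m(\lambda)\le C\log|m| .
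\end{equation}
So ordinary steps reach the stage of $k$ with a width $r\ge\rho-C\zeta$, on the whole ball of radius $\vartheta_0$ around $g_0$. Lemma~\ref{packet}, with $n=0$, gives $h$ with $G=N/N_0$ and $\log\|h\|\le C\zeta N$. Lemma~\ref{excite} then gives $g_1\in\HH$ with
\begin{equation}\label{first}
\|g_1-g_0\|\le\vartheta_0/4,\qquad|c(g_1)|\ge e^{-(r+C\zeta)N}.
\end{equation}

To prove B), apply this with $\lambda=\lambda_k$ and $\eps=\eps_k$. For $|\eps-\eps_k|<N^{-5\tau}$, condition \eqref{near} holds with $\lambda^\circ=\lambda_k$, up to and including the stage of $k$. So $c(g_1)$ is holomorphic in $\eps$ on that disk, and it is $\lesssim e^{-rN}$. On the ball $|\eps-\eps_k|\le e^{-\sigma N}$ it varies by $\lesssim e^{-(r+\sigma)N}$. Hence $|c|\ge\frac12e^{-(r+C\zeta)N}$ on this ball. For large $N$ this contradicts \eqref{necessary}, because $\min(\sigma,\rho)+\rho'>\rho$. So there is no solution in $\N_{\rho'}$.

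The ball contains a point with $\big||\lambda|-1\big|\ge N^{-C}e^{-\sigma N}$. There $s_k\le\sigma+o(1)$. The smaller resonances satisfy \eqref{weak}. The larger ones satisfy $|m|s_m\le CN$ and $|m|\ge N^3$. Thus $\B\le\sigma+o(1)$ at this point. \qed

\subsection{Accumulation of the losses and the proof of C)}
Decreasing $\psi$ makes $\G_\psi$ smaller, so we may replace $\psi$ by $\min(\psi,\rho'/10)$.

\subsubsection*{Choice of $\eps$}
Take $k^{(1)}$ and $N_0$ as in Section~\ref{sec:first}. Given $k^{(i)}$, put
\[
\psi_i=\psi(\log^*|k^{(i)}|),\qquad\ell_i=b_{k^{(i)}}e^{-\psi_i|k^{(i)}|},\qquad n_i=\lceil\ell_i^{-\tau-2}\rceil .
\]
By Lemma~\ref{sparse}(c), we can choose
\[
k^{(i+1)}=n_ik^{(i)}+m_i,\qquad|m_i|<n_i,\qquad3\ell_i\le|\lambda_{k^{(i+1)}}-\lambda_{k^{(i)}}|\le5\ell_i .
\]
Then $\ell_{i+1}\le\ell_i^2$ and $|k^{(i+1)}|\le\ell_i^{-C}$. So $\log^*|k^{(i)}|$ increases by at most $2$ with each $i$. The hypotheses on $\psi$ now give
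\[
\sum\psi_i=\infty,\qquad\psi_1\ge2/\log N_0,\qquad\psi_i\ge\psi_{i+1}\ge1/\log|k^{(i)}| .
\]

Fix $I$ with $\sum_{i<I}\psi_i>2\rho$, and let $\eps$ be a small root of $\lambda(\eps)=(1-3\ell_I)\lambda_{k^{(I)}}$. Then
\[
2\ell_i\le|\lambda-\lambda_{k^{(i)}}|\le6\ell_i\qquad(i\le I).
\]
Every other resonance $m$ satisfies \eqref{weak}. We know this if $|m|<|k^{(1)}|$. Otherwise, let $k^{(i)}$ be the last of $k^{(1)},\dots,k^{(I)}$ before $m$. Lemma~\ref{sparse}(b) gives $|m|\ge\ell_i^{-1/C}$. If $i<I$, it also gives $|m|s_m\le\tau\log|k^{(i+1)}|$. If $i=I$, we use $|\lambda-\lambda_m|\ge3\ell_I$ instead.

In particular $\eps\in\G_\psi$. Also, an ordinary step at an element $k_j$ of the chain other than the $k^{(i)}$ loses a width of at most $2\delta_j$.

\subsubsection*{The induction}
Put $\vartheta_i=e^{-\rho|k^{(i)}|}$ for $i\ge1$. We construct $g_i\in\HH$ and widths $r_i$ with the following properties. The iteration reaches the stage of $k^{(i)}$ with width $r_i$, on the complex ball of radius $\vartheta_{i-1}$ around $g_{i-1}$. At that stage,
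\begin{equation}\label{induction}
\|g_i-g_{i-1}\|\le\vartheta_{i-1}/4,\qquad|c(g_i)|\ge\exp\big(-(r_i+\psi_i/4)|k^{(i)}|\big).
\end{equation}
For $i=1$ this is \eqref{first}.

If $r_i\le\rho'$, then \eqref{induction} contradicts \eqref{necessary}, since $|\lambda-\lambda_{k^{(i)}}|\le e^{-\psi_i|k^{(i)}|}$. So $f^{g_i}$ has no solution in $\N_{\rho'}$ at $\eps$. As $\|g_i-g_0\|<\vartheta_0$, we are then done. If $r_i>\rho'$, we will continue with $r_{i+1}\le r_i-\psi_i/2$. By the choice of $I$, the first case must occur for some $i\le I$.

Assume that $r_i>\rho'$. Write $k^-=k^{(i)}$, $N=|k^-|$ and $s=\psi_i$. From now on, $\kappa$ and $\lesssim$ refer to this $N$. We do not use an ordinary step at $k^-$. Instead we define $q$ from the actual size of the coefficient:
\[
|c(g_i)|\,e^{qN}=\tfrac18\kappa\,|\lambda-\lambda_{k^-}| .
\]
By \eqref{induction} and $|c|\lesssim e^{-r_iN}$, we have $r_i-2s\le q\le r_i-s/2$. In particular $q\ge4\rho'/5$.

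By Cauchy's estimate, $c$ varies by $\lesssim e^{-(r_i+\rho)N}$ on the complex ball of radius $\vartheta_i$ around $g_i$. So \eqref{cond} holds on that ball. At $g=g_i$, \eqref{shape} gives
\begin{equation}\label{amplitude}
|z|e^{qN}\ge\kappa/20 .
\end{equation}
We continue with ordinary steps up to the stage of $k^{(i+1)}$. They lose at most $4N^{-1/2}$ in total. We set $r=r_{i+1}=q-5N^{-1/2}$.

\subsubsection*{Detecting the previous resonance}
Let $g=g_i$. Let $K^-$ and $K$ be the iterates at the stages of $k^-$ and $k^{(i+1)}$. On the strip of width $r+N^{-1/2}$, \eqref{shape} gives
\begin{equation}\label{oscillation}
K=K^-+DK^-W_1+P^-ze_{k^-}+\text{(a term $\lesssim\kappa^2$)},\qquad|K-K^-|\lesssim\kappa .
\end{equation}
Choose $\varsigma\in\{\pm1\}^d$ with $\varsigma\cdot k^{(i+1)}=|k^{(i+1)}|$. Since $|m_i|<n_i$, we also have $\varsigma\cdot k^-=N$. Let $\theta_0=-ir\varsigma$ and $x_0=x(\theta_0)$.

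The torus $\Xi\circ K^-$ is holomorphic, and $C^1$-close to $(\theta,0)$, on the wider strip $r+s/2$. So over $|x-x_0|<s/4$ it is a graph $y=\Upsilon(x)$, with $\Upsilon$ and $D\Upsilon$ small. Let $F=y-\Upsilon(x)$. The function $F\circ\Xi$ vanishes along $K^-$, so its differential annihilates $DK^-$. By \eqref{oscillation} and Taylor's formula,
\[
F\circ\widetilde K=Vze_{k^-}+\text{(a term $\lesssim\kappa^2$)},\qquad V=D(F\circ\Xi)(K^-)P^- ,
\]
at the points $\theta_0+t$ with $|t|<s/9$ and $|\Im t|<1/N$. The matrix $V$ is holomorphic and close to $\Id$ on the whole polydisk $|t|<s/9$.

Replace $\Upsilon$ by its Taylor polynomial $\Upsilon^\flat$ of degree $\lfloor N^{0.7}\rfloor$ at $x_0$. For $|x-x_0|\le s/8$, the error is at most $2^{1-N^{0.7}}\le\kappa^2$. Let $z_l$ be a largest component of $z$, and put
\[
\chi(x,y)=\frac{y_l-\Upsilon_l^\flat(x)}{z_l\,e^{rN}} .
\]
By \eqref{amplitude}, the denominator has modulus at least $\kappa e^{-5\sqrt N}/20$. So, for the same $t$,
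\[
\chi(\widetilde K(\theta_0+t))=e^{ik^-\cdot t}\Big(\frac{(Vz)_l}{z_l}+O(\kappa^{1/2})\Big).
\]
By Cauchy's estimates, the logarithm of the bracket has $C^2$ norm at most $Cs^{-2}+CN^2\kappa^{1/2}$ for real $|t|\le s/10$. Also $|\Upsilon^\flat(x)|\le(1+4|x-x_0|/s)^{N^{0.7}}$ for all $x$. Since $s\ge1/\log N$, condition \eqref{chi} holds with $\varrho=\min(1,s/10)$ and $B=N^{3/4}$.

\subsubsection*{Exciting the next resonance}
Let $\bar N=|k^{(i+1)}|$, which is comparable to $n_iN$. Write $k^{(i+1)}=nk^-+m$ with $n=n_i-\lceil n_iN^{-1/8}\rceil$. Then $|m|$ is comparable to $n_iN^{7/8}$, and $\varsigma\cdot m\ge|m|-2|m_i|\ge|m|/2$. Since $N_0^2\le\log N$, the number $G=|m|/N_0$ satisfies $nB\le\varrho^2G/N_0$ and $G\ge\bar N^{2/3}$.

Lemma~\ref{packet} gives a function $h$ that satisfies \eqref{test} at the stage of $k^{(i+1)}$, with
\[
G+\log(\|h\|/\vartheta_i)\le CN^{-1/8}\bar N .
\]
Since $\psi_{i+1}\ge1/\log N$, the right side is $o(\psi_{i+1}\bar N)$. So Lemma~\ref{excite} applies with $\vartheta=\vartheta_i$, and it gives $g_{i+1}$ satisfying \eqref{induction}. This completes the induction and the proof. \qed

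\begin{thebibliography}{LGJV05}

\bibitem[BC19]{BC19}
A.~P. Bustamante and R.~C. Calleja.
Computation of domains of analyticity for the dissipative standard map in the limit of small dissipation.
{\em Physica D}, 395:15--23, 2019.

\bibitem[BL22]{BL22}
A.~P. Bustamante and R.~de~la Llave.
Gevrey estimates for asymptotic expansions of tori in weakly dissipative systems.
{\em Nonlinearity}, 35, 2022. arXiv:2010.06006.

\bibitem[BL23]{BL23}
A.~P. Bustamante and R.~de~la Llave.
A simple proof of Gevrey estimates for expansions of quasi-periodic orbits: dissipative models and lower dimensional tori.
arXiv:2303.17291, 2023.

\bibitem[Br71]{Br71}
A.~D. Brjuno.
Analytical form of differential equations.
{\em Trans. Moscow Math. Soc.}, 25:131--288, 1971.

\bibitem[CCL13]{CCL13}
R.~C. Calleja, A.~Celletti, and R.~de~la Llave.
A KAM theory for conformally symplectic systems: efficient algorithms and their validation.
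{\em J. Differential Equations}, 255(5):978--1049, 2013.

\bibitem[CCL17]{CCL17}
R.~C. Calleja, A.~Celletti, and R.~de~la Llave.
Domains of analyticity and Lindstedt expansions of KAM tori in some dissipative perturbations of Hamiltonian systems.
{\em Nonlinearity}, 30(8):3151--3202, 2017. Statements are numbered as in arXiv:1506.00057.

\bibitem[CCL20]{CCL20}
R.~C. Calleja, A.~Celletti, and R.~de~la Llave.
Existence of whiskered KAM tori of conformally symplectic systems.
{\em Nonlinearity}, 33, 2020. arXiv:1901.07483.

\bibitem[CMS14]{CMS14}
C.~Carminati, S.~Marmi, and D.~Sauzin.
There is only one KAM curve.
{\em Nonlinearity}, 27(9):2035--2062, 2014.

\bibitem[CW93]{CW93}
W.~Craig and C.~E. Wayne.
Newton's method and periodic solutions of nonlinear wave equations.
{\em Comm. Pure Appl. Math.}, 46(11):1409--1498, 1993.

\bibitem[LGJV05]{LGJV05}
R.~de~la Llave, A.~Gonz\'alez, \`A.~Jorba, and J.~Villanueva.
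KAM theory without action-angle variables.
{\em Nonlinearity}, 18(2):855--895, 2005.

\bibitem[Si69]{Si69}
J.~Siciak.
Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\complex^n$.
{\em Ann. Polon. Math.}, 22:145--171, 1969.

\bibitem[Sj82]{Sj82}
J.~Sj\"ostrand.
Singularit\'es analytiques microlocales.
{\em Ast\'erisque}, 95, 1982.

\bibitem[Y95]{Y95}
J.-C. Yoccoz.
Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques.
{\em Ast\'erisque}, 231:3--88, 1995.

\end{thebibliography}
\end{document}
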